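\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Representations that admit wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42C40, 47A15, 37A40}
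\keywords{Wavelet representation, super-wavelet, multiresolution, frame, solenoid, wandering subspace}

\begin{abstract}
We solve the existence problem for wavelets in arbitrary unitary representations of the relation $UT_kU^{-1}=T_{Ak}$, where $A$ is an integer dilation matrix. An orthonormal wavelet basis with countably many generators exists if and only if the dilation and the translations have absolutely continuous spectrum. Finitely many generators impose much more. A representation with a finitely generated wavelet frame is the sum of a part given by a unitary matrix filter and a part whose spectral paths eventually avoid a set of positive measure, and it has a finitely generated orthonormal wavelet. No multiresolution is assumed in either result. We deduce a description of all the spaces that carry MRA super-wavelets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

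Multiresolution analysis (MRA) turned the construction of wavelet bases into a systematic theory. It uses very little about $L^2(\R)$, namely a dilation $U$ and a translation $T$ with $UTU^{-1}=T^2$, and many other Hilbert spaces carry such a pair of unitaries. The sums $L^2(\R)\oplus\dots\oplus L^2(\R)$ are of interest for multiplexing: a wavelet for such a space, called a \emph{super-wavelet}, encodes several signals in one sequence of coefficients.

Han and Larson \cite{HL} showed that the pair $U\oplus U$, $T\oplus T$ has orthonormal wavelets but no orthogonal scaling vector. Bildea, Dutkay and Picioroaga \cite{BDP} found that scaling vectors reappear when the operators are twisted along cycles of the map $z\mapsto z^2$. Dutkay and Jorgensen \cite{DJ} built multiresolutions on spaces of fractal measures. Behind these examples lies a question that belongs to the abstract approach of \cite{BCMO} and \cite{DL}: \emph{which pairs $(U,T)$ have wavelets, and which have a multiresolution?}

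Later work goes mostly in the opposite direction, from a filter to a representation. Generalized multiresolutions with a finite multiplicity function are constructed and classified by their filters in \cite{BLMPR,BFMP1,BFMP2}. The representation of a scalar filter is analyzed on the solenoid in \cite{Dut,DS,DJS,BMPR}. In particular, when the filter has non-constant modulus, the representation is reducible \cite{DS} and it can be decomposed by means of a fundamental domain for the shift \cite{DJS}. Representations with wavelets are known to be weakly equivalent to the regular representation \cite{Dut}. We know of no earlier criterion that decides the question for a representation given without a filter.

In this paper we answer the question. Our first main result, Theorem \ref{thA}, says that an orthonormal wavelet with countably many generators exists if and only if both $U$ and $T$ have absolutely continuous spectrum. The condition on $U$ is almost automatic. If $T$ is absolutely continuous, the only obstruction is a summand of one explicit form.

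The second main result, Theorem \ref{thB}, concerns wavelet frames with finitely many generators or, more generally, with square summable norms. Such a frame forces the representation to split in two parts. One comes from a finite unitary matrix filter. The other is \emph{transient}: the backward orbits that make up its spectrum eventually avoid a set of positive measure. Convergence to a cycle, which underlies the constructions of \cite{BDP}, is the simplest instance of transience. In Theorem \ref{thC} we deduce that a finitely generated wavelet frame can always be replaced by a finitely generated orthonormal wavelet, and we determine the possible numbers of wavelets and of scaling vectors. These are existence results in Hilbert space. We make no claim about smoothness or localization.

Both main results rest on Theorem \ref{thflat}. It says that the correlations of a vector with the coarse dilates of a given family are square summable for a dense set of vectors, except in a subspace on which the dilation acts like a unitary filter. The proof is an inequality for Gram determinants, suggested by Pinsker's entropy formula \cite{Pa} and by Szeg\H{o}'s prediction theory.

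Several other ideas are borrowed. The iteration in Section \ref{exist} follows the method of S.~Brown \cite{Br}. Kennedy \cite{Ke} used this method to find wandering vectors for free semigroup algebras, and a related notion of absolute continuity is studied in \cite{MS}. In Section \ref{finite} we pass from affine to quasi-affine systems, as was done on $L^2(\R^d)$ in \cite{RS,CSS}. This passage is not formal: for dilations that do not preserve the lattice, the Calder\'on formula can fail even in $L^2(\R^2)$ \cite{VV}. The two conditions in Theorem \ref{thC}(a) are modelled on the characterization of dimension functions on $L^2(\R^d)$ \cite{BMM,BRS}.

Section \ref{wave} contains the definitions and the description of a representation on the solenoid. In Section \ref{flat} we prove the determinant inequality. Section \ref{exist} treats countably many generators and Section \ref{finite} finitely many. The examples in Section \ref{exam} include the super-wavelet spaces, non-expansive dilations, and an irreducible representation of type III.

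We use the following notation. Throughout, $A$ is a $d\times d$ integer matrix with
$$N:=|\det A|\geq2,\qquad \bigcap_{j\geq0}A^j\Z^d=\{0\}.$$
Every expansive integer matrix qualifies. The Haar probability measure on $\T^d$ is $\mu$, and $r:\T^d\to\T^d$ is the $N$-to-one endomorphism defined by $(rz)^k=z^{Ak}$. Inner products are linear in the first variable, and $v\otimes v$ is the operator $\ip{\cdot}{v}v$.

\begin{definition}
The \emph{transfer operator} is
$$R\chi(z)=\frac1N\sum_{rw=z}\chi(w),\quad(\chi\in L^1(\T^d)).$$
\end{definition}

It is a contraction on every $L^p$. By testing on characters one sees that $R^j\chi\to\int\chi\,d\mu$ in $L^1$. In particular $r$ is ergodic. The union of the finite groups $\ker r^j$ is dense in $\T^d$.

\section{Wavelet representations}\label{wave}

\begin{definition}
A \emph{wavelet representation} is a triple $\tilde\pi=(H,U,T)$, where $H\neq\{0\}$ is a separable Hilbert space, $U$ is a unitary, and $T$ is a unitary representation of $\Z^d$ with
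$$UT_kU^{-1}=T_{Ak},\quad(k\in\Z^d).$$
It is \emph{normal} if the spectral measure of $T$ is absolutely continuous with respect to $\mu$. In this case $T$ extends to a representation $\pi$ of $L^\infty(\T^d)$, and $U\pi(\chi)U^{-1}=\pi(\chi\circ r)$.
\end{definition}

\begin{definition}
A finite or countable family $\Psi=(\psi_l)$ in $H$ is an \emph{orthonormal wavelet} if the system
$$\{U^jT_k\psi_l\,|\,j\in\Z,\ k\in\Z^d,\ l\}$$
is an orthonormal basis, and a \emph{frame wavelet} if this system is a frame. The $\psi_l$ are the \emph{generators}, and $\sum_l\|\psi_l\|^2$ is the \emph{energy} of $\Psi$.

A closed subspace $V$ is \emph{refinable} if it is $T$-invariant and $UV\subset V$. It is \emph{pure} if $\bigcap_jU^jV=\{0\}$, and \emph{exhaustive} if $\bigcup_jU^{-j}V$ is dense. A \emph{core} is a refinable, pure and exhaustive subspace. The spaces $U^{-j}V$ then form a generalized multiresolution in the sense of \cite{BMM}. They form an \emph{MRA with $s$ scaling vectors} if $V$ has an orthonormal basis $\{T_k\varphi_i\,|\,k\in\Z^d,\ 1\le i\leq s\}$.
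\end{definition}

For every refinable $V\ne\{0\}$, the closure of $\bigcup_jU^{-j}V$ is a subrepresentation, which we call the one generated by $V$.

The \emph{solenoid} is the compact group
$$S=\{x=(z_j)_{j\in\Z}\,|\,z_j\in\T^d,\ rz_{j+1}=z_j\}.$$
We call its points \emph{paths}. Let $\lambda$ be its Haar measure, and let $\sigma$ be the shift, $z_j(\sigma x)=z_{j-1}(x)$. The operators $U^{-j}T_kU^j$ commute. Their joint spectral measure $E$ lives on $S$, and
$$U^{-j}T_kU^j=\int_Sz_j^k\,dE,\qquad UE(\Omega)U^{-1}=E(\sigma^{-1}\Omega).$$
The words ``almost every path'' refer to $E$. We write $E_f=\ip{E(\cdot)f}{f}$. The multiplicity function of $E$ is denoted by $\kappa$. It is $\sigma$-invariant, with values in $\{1,2,\dots,\infty\}$.

\begin{example}\label{exunit}
Let $m$ be a measurable function on $\T^d$ whose values are unitary $n\times n$ matrices. On $L^2(S,\lambda;\C^n)$ put
$$T_kf(x)=z_0^kf(x),\qquad Uf(x)=m(z_0)f(\sigma x).$$
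We call this normal representation $\tilde\pi_m$. The functions of $z_0$ form an exhaustive refinable subspace.

Similarly, a unitary $u$ on a Hilbert space $\mathcal K$ gives a representation $\tilde\pi_1\otimes u$ on $L^2(S,\lambda;\mathcal K)$, with $Uf(x)=uf(\sigma x)$.
\end{example}

\begin{example}\label{excyc}
Let $d=1$ and $A=N$. Let $\zeta_1,\dots,\zeta_p$ be a cycle, $\zeta_i^N=\zeta_{i+1}$ with indices modulo $p$, and let $\alpha_1,\dots,\alpha_p\in\T$. The \emph{cyclic amplification} of \cite{BDP} acts on $L^2(\R)^p$ by
$$(Tf)_i(t)=\zeta_if_i(t-1),\qquad (Uf)_i(t)=\alpha_iN^{-1/2}f_{i+1}(t/N).$$
The frequency $\xi$ in the component $i$ corresponds to the path $z_j=\zeta_{i-j}\exp(-\sqrt{-1}\,\xi/N^j)$. This path converges to the cycle as $j\to+\infty$, and it determines $(i,\xi)$. Hence $\kappa=1$.
\end{example}

\begin{definition}
A normal representation is \emph{transient} if there is a Borel set $C\subset\T^d$ with $\mu(C)>0$ such that almost every path has $z_j\in C$ for only finitely many $j\geq0$.
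\end{definition}

In the rest of this section $\tilde\pi$ is normal. We write $H=\int^\oplus H(z)\,d\mu(z)$, so that $\pi(\chi)$ is multiplication by $\chi$. Closed $T$-invariant subspaces are measurable fields of subspaces $V(z)$. Operators that commute with $T$ are decomposable.

The map $f\mapsto N^{-1/2}(f(w))_{rw=z}$ identifies $H$ with $\int^\oplus\bigoplus_{rw=z}H(w)\,d\mu(z)$, and it turns $\pi(\chi\circ r)$ into multiplication by $\chi$. So $U$ is given by a field of unitaries. That is, there are operators $M(w):H(rw)\to H(w)$ with $(Uf)(w)=M(w)f(rw)$ such that
\begin{equation}\label{eqM}
v\mapsto N^{-1/2}(M(w)v)_{rw=z}\quad\text{is a unitary from $H(z)$ onto }\bigoplus_{rw=z}H(w).
\end{equation}
It follows by ergodicity that $H(z)\neq\{0\}$ a.e. It also follows that, for $T$-invariant $V$,
\begin{equation}\label{eqdim}
\dim(U^{-1}V)(z)=\sum_{rw=z}\dim V(w).
\end{equation}
We call $\dim V(z)$ the \emph{dimension function} of $V$. The \emph{correlation function} of $g,f\in H$ is $h_{g,f}(z)=\ip{g(z)}{f(z)}$. It satisfies
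\begin{equation}\label{eqcorr}
h_{U^{-1}g,U^{-1}f}=Rh_{g,f},\qquad\sum_k|\ip{g}{T_kf}|^2=\|h_{g,f}\|_2^2 .
\end{equation}
Under $E_f$, the coordinate $z_j$ has density $\|(U^jf)(z)\|^2$.

The next lemma is from \cite{BFMP1}. We recall the argument.

\begin{lemma}\label{lempure}
If $U$ has no eigenvectors, then every refinable $V$ with integrable dimension function is pure.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_p$ be orthonormal in $\bigcap_jU^jV$. The vectors $U^{-j}f_i$ lie in $V$. By \eqref{eqcorr}, their matrix of correlation functions tends to the identity in $L^1$. So $\dim V(z)\geq p$ a.e. Thus $\bigcap_jU^jV$ is finite dimensional. It is $U$-invariant, hence zero.
\end{proof}

\section{Flat subspaces}\label{flat}

In this section $\tilde\pi$ is normal.

\begin{definition}
A refinable subspace $\cC$ is \emph{flat} if $M(w)$ is isometric on $\cC(rw)$ for a.e.\ $w$.
\end{definition}

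The functions of $z_0$ in Example \ref{exunit} form a flat subspace. The following theorem is the main tool of the paper.

\begin{theorem}\label{thflat}
Let $\Psi=(\psi_l)$ be any family of finite energy $c$, and put $u_{jl}=U^j\psi_l$. There is a decomposable positive contraction $\Theta$ such that:
\begin{enumerate}
\item {\bf [Summability]} for a.e.\ $z$ and all $v\in H(z)$,
$$\sum_{j\geq1}\sum_l|\ip{\Theta(z)v}{u_{jl}(z)}|^2\leq\|v\|^2;$$
\item {\bf [Flatness]} $\ker\Theta$ is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $c>0$ and, after adding zero vectors, that $\Psi$ is infinite. For a finitely supported array $a=(a_{jl})_{j,l\geq1}$ put $X(z)a=\sum a_{jl}u_{jl}(z)$, and let $|a|$ be its $\ell^2$-norm. Let $X_F(z)$ be the restriction of $X(z)$ to the arrays supported in a finite set $F$. The operators $(I+X_FX_F^*)^{-1}$ decrease as $F$ increases. Let $\Theta(z)$ be their strong limit.

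For $v\in H(z)$ put $v_F=(I+X_FX_F^*)^{-1}v$ and $a_F=X_F^*v_F$. Then
\begin{equation}\label{eqres}
v=v_F+X_Fa_F,\qquad\ip{v}{v_F}=\|v_F\|^2+|a_F|^2 .
\end{equation}
So $|a_F|\leq\|v\|$, and (i) follows in the limit.

Put $\cC=\ker\Theta$. We claim that $v\in\cC(z)$ if and only if
\begin{equation}\label{eqsing}
X(z)a^{(i)}\to v\quad\text{for some finitely supported $a^{(i)}$ with }|a^{(i)}|\to0.
\end{equation}
If $\Theta(z)v=0$, then \eqref{eqres} provides such arrays. Conversely, \eqref{eqsing} and (i) show that $v$ is orthogonal to the range of $\Theta(z)$. Since $M(w)u_{jl}(rw)=u_{j+1,l}(w)$, the claim gives $M(w)\cC(rw)\subset\cC(w)$. So $\cC$ is refinable.

Now fix $t>0$ and $L\geq1$. For $F=\{j\leq J,\ l\leq L\}$ consider the Gram matrices
$$G_J(z)=X_F(z)^*X_F(z),\qquad G_J'(w)=X_F(rw)^*M(w)^*M(w)X_F(rw).$$
By \eqref{eqM}, $RG_J'=G_J$. The matrix $G_{J+1}(w)$ has the diagonal blocks $G_1(w)$ and $G_J'(w)$. Put
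$$p_J=\int\log\det(I+tG_J)\,d\mu,\qquad\gamma_J=p_J-\int\log\det(I+tG_J')\,d\mu .$$
Both integrals lie in $[0,tJc]$, because $\log\det(I+Y)\leq\Tr Y$ for $Y\geq0$. The determinant of a positive matrix is at most the product of the determinants of its diagonal blocks. Hence
$$0\leq p_{J+1}\leq p_J-\gamma_J+tc .$$
Summing over $J$, we obtain
\begin{equation}\label{eqgap}
\liminf_{J\to\infty}\gamma_J\leq tc .
\end{equation}

The number $\gamma_J$ controls the distance between the two Gram matrices. Let
$$Z_J(w)=(I+tG_J(rw))^{-1/2}\,(I+tG_J'(w))\,(I+tG_J(rw))^{-1/2}.$$
Then $RZ_J=I$, so $0<Z_J\leq N$ and $\int\Tr(Z_J-I)\,d\mu=0$. For $0<y\leq N$ we have $y-1-\log y\geq(y-1)^2/(2N^2)$. As $r$ preserves $\mu$,
$$\gamma_J=\int\Tr(Z_J-I-\log Z_J)\,d\mu\geq\frac1{2N^2}\int\|Z_J-I\|^2\,d\mu .$$
For each $L$ use \eqref{eqgap} to choose $J\geq L$ with $\gamma_J\leq2tc$, and call the resulting matrix $Z^{(L)}$. By Fatou's lemma, the function $\delta_t=\liminf_L\|Z^{(L)}-I\|$ satisfies
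$$\int\delta_t^2\,d\mu\leq4N^2tc .$$

A finitely supported array $a$ is supported in $F$ for all large $L$. By the definition of $Z_J$, the vector $v=X(rw)a$ therefore satisfies
$$t\,\big|\,\|M(w)v\|^2-\|v\|^2\big|\leq\delta_t(w)\,\big(|a|^2+t\|v\|^2\big).$$
Apply this to the arrays in \eqref{eqsing}. The term $|a|^2$ disappears and $t$ cancels:
$$\big|\,\|M(w)v\|^2-\|v\|^2\big|\leq\delta_t(w)\|v\|^2,\quad(v\in\cC(rw)).$$
The left side does not depend on $t$, and $\inf_i\delta_{1/i}=0$ a.e. This proves (ii).
\end{proof}

\section{Existence of wavelet bases}\label{exist}

\begin{theorem}\label{thA}
For a wavelet representation the following are equivalent:
\begin{enumerate}
\item there is an orthonormal wavelet with countably many generators;
\item there is a frame wavelet with at most countably many generators;
\item the representation is normal and has a core;
\item {\bf [Absolute continuity]} $T$ and $U$ have absolutely continuous spectrum.
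\end{enumerate}
Moreover, every normal representation is the direct sum of one that satisfies these conditions and one of the form $\tilde\pi_1\otimes u$, where $u$ has singular spectrum. Either summand may be absent.
\end{theorem}

We begin with the passage from a core to a basis.

\begin{lemma}\label{lemcore}
A normal representation with a core $V$ has an orthonormal wavelet with countably many generators.
\end{lemma}

\begin{proof}
The space $W=U^{-1}V\ominus V$ is $T$-invariant, and $H=\bigoplus_{j\in\Z}U^jW$. By cutting its support into pieces, write $W=\bigoplus_{i\geq1}W_i$ with nonzero $T$-invariant $W_i$. By \eqref{eqdim} and the convergence of $R^j$, there is $j_i\geq0$ such that the support of $U^{-j_i}W_i$ has measure at least $1-2^{-i}$.

The space $W'=\bigoplus_iU^{-j_i}W_i$ is $T$-invariant, and $H=\bigoplus_jU^jW'$. By the Borel--Cantelli lemma, $\dim W'(z)=\infty$ a.e. A measurable orthonormal basis of the fibers $W'(z)$ is the required wavelet.
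\end{proof}

The main step is the following.

\begin{proposition}\label{propcore}
Let $\tilde\pi$ be normal and generated by a vector $\psi$ with $\|\psi(z)\|=1$ a.e. Suppose that the vectors $g$ with
\begin{equation}\label{eqgood}
\sum_{j\geq0}\|h_{g,U^j\psi}\|_2^2<\infty
\end{equation}
are dense. Then $\tilde\pi$ has a core.
\end{proposition}

We keep these hypotheses until the proposition is proved. Write $h_j(g,f)=h_{g,U^jf}$ for $j\in\Z$. For $n,p\geq0$ and bounded $\chi$, the covariance relation and \eqref{eqcorr} give
\begin{align}
h_j(U^{-n}g,f)&=R^nh_{j+n}(g,f),\label{eqh1}\\
h_p(g,\pi(\chi)f)&=(\bar\chi\circ r^p)\,h_p(g,f),\label{eqh2}\\
h_{-p}(g,\pi(\chi)f)&=R^p\big(\bar\chi\,\overline{h_p(f,g)}\big).\label{eqh3}
\end{align}

Let $\cF$ be the linear span of the vectors $U^{-p}\pi(\chi)U^q\psi$, with $p,q\geq0$ and $\chi$ bounded. Let $\cG$ be the space of the vectors $g$ that satisfy \eqref{eqgood} and have $\|g(z)\|$ bounded. Both spaces are dense and invariant under $U^{-1}$ and all $\pi(\chi)$. The space $\cF$ is also invariant under $U$, and its elements have bounded fibers. By \eqref{eqh2},
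\begin{equation}\label{eqgood2}
\sum_{j\geq0}\|h_j(g,f)\|_2^2<\infty,\quad(g\in\cG,\ f\in\cF).
\end{equation}

Let $\cX$ be the space of sequences $c=(c_j)_{j\geq0}$ of functions on $\T^d$ with finite norm
$$\|c\|_\cX=\int\Big(\sum_j|c_j|^2\Big)^{1/2}d\mu .$$
This norm is at most $\sum_j\|c_j\|_1$ and at most $(\sum_j\|c_j\|_2^2)^{1/2}$. We put $[g,f]=(h_j(g,f))_{j\geq0}$. The next lemma says that any element of $\cX$ is nearly of this form, with vectors that hardly interact with finitely many given ones.

\begin{lemma}\label{lemfact}
Let $c\in\cX$ and $\eta>0$, and let $\cG_0\subset\cG$, $\cF_0\subset\cF$ be finite. There are $g'\in\cG$ and $f'\in\cF$, of norm at most $2\|c\|_\cX^{1/2}$, such that
$$\|[g',f']-c\|_\cX<\eta,\quad\|[g',f]\|_\cX<\eta,\quad\|[g,f']\|_\cX<\eta,\quad(g\in\cG_0,\ f\in\cF_0).$$
\end{lemma}

\begin{proof}
After truncating, we may assume that $c\neq0$, that the $c_j$ are bounded, and that $c_j=0$ for $j>J$. Put $\alpha=(\sum_j|c_j|^2)^{1/4}$ and $\beta_j=c_j/\alpha$, with $0/0=0$. These functions are bounded, and
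$$\|\alpha\|_2^2=\sum_j\|\beta_j\|_2^2=\|c\|_\cX .$$
Define
$$\Delta(g,f)=\|(h_j(g,f))_{j\geq1}\|_\cX+\sum_{p=1}^J\|h_p(f,g)\|_1,$$
and let $e_i$ be the $i$-th unit sequence. By \eqref{eqh2} and \eqref{eqh3}, for $0\leq i\leq J$,
\begin{equation}\label{eqshift}
\big\|[g,U^{-i}\pi(\bar\beta_i)f]-\beta_ih_0(g,f)e_i\big\|_\cX\leq\|\beta_i\|_\infty\,\Delta(g,f).
\end{equation}

Fix $\varepsilon>0$ and $\xi\in\cG$ with $\|\xi-\psi\|<\varepsilon$. For $n\geq1$, partition $\T^d$ into the $N^n$ translates of a Borel Voronoi fundamental domain of $\ker r^n$. The diameter of these cells tends to $0$ as $n\to\infty$. For a cell $Q$, let $z_Q$ be the point of $Q$ with $r^nz_Q=z$, and put
$$f^Q=N^{n/2}U^{-n}\pi(1_Q)f,\quad(f\in H).$$
Let $\Av$ denote the average over the cells. Note that $\Av\int\chi(z_Q)\,d\mu(z)=\int\chi\,d\mu$. We make three estimates.

First, by \eqref{eqh1} and \eqref{eqh2},
$$h_j(g^Q,f^Q)(z)=1_Q(r^jz_Q)\,h_j(g,f)(z_Q),\quad(j\geq0).$$
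So $\|\psi^Q(z)\|=1$ a.e., and $\Av\|\xi^Q-\psi^Q\|<\varepsilon$. Also
$$\Av\|h_j(g^Q,f^Q)\|_q^q=\int_{\Omega_{n,j}}|h_j(g,f)|^q\,d\mu,\quad(q=1,2),$$
where $\Omega_{n,j}$ is the set of $z$ that lie in the same cell as $r^jz$. For each $j\geq1$ we have $\mu(\Omega_{n,j})\to0$, because the fixed points of $r^j$ form a null set. By \eqref{eqgood} and dominated convergence,
\begin{equation}\label{eqe1}
\Av\,\Delta(\xi^Q,\psi^Q)\to0,\qquad\Av\|h_p(\psi^Q,\psi^Q)\|_1\to0\quad(1\leq p\leq J).
\end{equation}

Second, for $f\in\cF_0$, \eqref{eqh1} gives $h_j(\xi^Q,f)(z)=N^{-n/2}h_{j+n}(\xi,f)(z_Q)$. By \eqref{eqgood2},
\begin{equation}\label{eqe2}
\|[\xi^Q,f]\|_\cX^2\leq\sum_{j\geq n}\|h_j(\xi,f)\|_2^2\to0 .
\end{equation}

Third, let $g\in\cG_0$. We have $h_j(g,\psi^Q)=N^{n/2}h_{j-n}(g,\pi(1_Q)\psi)$. Since $\sum_Q1_Q=1$, formulas \eqref{eqh1}--\eqref{eqh3} show that $\Av\|h_j(g,\psi^Q)\|_1$ and $\Av\|h_j(\psi^Q,g)\|_1$ are at most $N^{-n/2}\|g\|$ for every $j\geq0$. We use this bound for $j\leq2n$ in the first expression and for $j\le J$ in the second. For the remaining terms, \eqref{eqh2} gives
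$$\Av\sum_{j>2n}\|h_j(g,\psi^Q)\|_2^2=\sum_{j>n}\|h_j(g,\psi)\|_2^2\to0 .$$
As $(2n+1+J)N^{-n/2}\to0$, we conclude that
\begin{equation}\label{eqe3}
\Av\big(\|h_0(g,\psi^Q)\|_1+\Delta(g,\psi^Q)\big)\to0 .
\end{equation}

Hence for large $n$ there is one cell $Q$ for which $\|\xi^Q-\psi^Q\|$ and all the quantities estimated in \eqref{eqe1}--\eqref{eqe3} are less than $2\varepsilon$. Define
$$g'=\pi(\alpha)\xi^Q\in\cG,\qquad f'=\sum_{i=0}^JU^{-i}\pi(\bar\beta_i)\psi^Q\in\cF .$$
In what follows the implied constants depend only on $c$. We have $\|g'\|=\|\alpha\|_2+O(\varepsilon)$ and, by \eqref{eqe1}, $\|f'\|^2=\sum_i\|\beta_i\|_2^2+O(\varepsilon)$. Since $\|h_0(\xi^Q,\psi^Q)-1\|_1\leq\|\xi^Q-\psi^Q\|$, the estimates \eqref{eqshift} and \eqref{eqe1} give
$$[g',f']=\sum_i\alpha\beta_ie_i+O(\varepsilon)=c+O(\varepsilon).$$
Finally, $[g',f]=O(\varepsilon)$ by \eqref{eqe2}, and $[g,f']=O(\varepsilon)$ by \eqref{eqshift} and \eqref{eqe3}. It remains to take $\varepsilon$ small.
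\end{proof}

\begin{proof}[Proof of Proposition \ref{propcore}]
Let $(y_m)$ be a dense sequence in $H$ in which every term is repeated infinitely often. Put $\varepsilon_m=(3m2^m)^{-2}$. At stage $m$ we will have vectors $g_1,\dots,g_m\in\cG$ and $f_1,\dots,f_m\in\cF$ with
$$\|[g_i,f_l]\|_\cX<\varepsilon_m,\quad(i,l\leq m).$$
We start from the empty lists. To go from stage $m$ to stage $m+1$, we first correct the existing vectors and then add a new pair.

For the correction, treat the $m^2$ pairs $(i,l)$ in turn. Apply Lemma \ref{lemfact} with $c=-[g_i,f_l]$ and with the current lists as $\cG_0$ and $\cF_0$. Replace $g_i$ by $g_i+g'$ and $f_l$ by $f_l+f'$. After this step $\|[g_i,f_l]\|_\cX<3\eta$, and every other bracket has changed by less than $\eta$. If $\eta$ is small enough, then $\|c\|_\cX<2\varepsilon_m$ at every step, and at the end all brackets have norm less than $\varepsilon_{m+1}$. Each vector has moved by at most $2m(2\varepsilon_m)^{1/2}\leq2^{-m}$.

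For the new pair, choose $g\in\cG$ and $f\in\cF$ within $2^{-m-1}$ of $y_{m+1}$, and put
$$g_{m+1}=U^{-n_{m+1}}g,\qquad f_{m+1}=U^{n_{m+1}}f .$$
By \eqref{eqh1} and \eqref{eqgood2}, all the new brackets have norm less than $\varepsilon_{m+1}$ when $n_{m+1}$ is large.

Each $g_i$ and each $f_l$ converges in $H$ as $m\to\infty$, and we keep the same names for the limits. The maps $h_j:H\times H\to L^1$ are continuous, so $h_j(g_i,f_l)=0$ for all $i,l$ and all $j\geq0$. Moreover,
$$\|U^{n_m}g_m-y_m\|\leq3\cdot2^{-m},\qquad\|U^{-n_m}f_m-y_m\|\leq3\cdot2^{-m}.$$
Let $V$ be the closed span of the vectors $T_kU^jf_l$ with $j\geq0$. It is refinable, and the second estimate shows that it is exhaustive. Each $g_m$ is orthogonal to $V$, so $U^{n_m}g_m$ is orthogonal to $\bigcap_jU^jV$. By the first estimate, $V$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Lemma \ref{lemcore} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

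Assume (ii). The spectral measure of $T_k\psi_l$ for $U$, and that of $\psi_l$ for $T$, have square summable Fourier coefficients. So they are absolutely continuous. The absolutely continuous subspace of $U$ is invariant under $U^{\pm1}$. That of $T$ is invariant under $T$ and $U^{\pm1}$, because images and preimages of null sets under $r$ are null. The frame is complete, so (iv) holds.

We now prove the last assertion. Call a subrepresentation \emph{good} if it has a core, or if it is equivalent to some $\tilde\pi_1\otimes u$ with $u$ singular. Both classes are closed under countable direct sums. By considering a maximal orthogonal family of good subrepresentations, we see that it suffices to find one in every normal representation.

Choose $\psi$ with $\|\psi(z)\|=1$ a.e., and pass to the subrepresentation that it generates. Apply Theorem \ref{thflat} to $\Psi=\{\psi\}$, and let $\cC=\ker\Theta$. If $\cC=\{0\}$, then the range of $\Theta$ is dense and its elements satisfy \eqref{eqgood}. So Proposition \ref{propcore} gives a core. If $\cC$ is nonzero and pure, then it is a core for the subrepresentation that it generates.

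In the remaining case $\mathcal K=\bigcap_jU^j\cC$ is nonzero, and $u=U|_{\mathcal K}$ is unitary. Let $f,g\in\mathcal K$. By flatness, $h_{f,g}=h_{U^{-j}f,U^{-j}g}\circ r^j$ for every $j\geq0$. The Fourier coefficients of $h_{f,g}$ are therefore supported in $\bigcap_jA^j\Z^d=\{0\}$. Thus
\begin{equation}\label{eqconst}
h_{f,g}=\ip fg\ \text{ a.e.},\quad(f,g\in\mathcal K).
\end{equation}
Since $U\mathcal K=\mathcal K$, this implies $\ip{E(\cdot)f}{g}=\ip fg\lambda$. So $\mathcal K$ generates a copy of $\tilde\pi_1\otimes u$. If $u$ is singular, we are done. Otherwise, there is a unit vector $\psi'\in\mathcal K$ whose spectral measure for $u$ has a bounded density. Then $(U^j\psi')_j$ is a Bessel sequence. By \eqref{eqconst}, so is $((U^j\psi')(z))_j$, with the same bound, for a.e.\ $z$. Hence every $g$ satisfies \eqref{eqgood} for $\psi'$, and Proposition \ref{propcore} applies to the subrepresentation generated by $\psi'$.

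This proves the decomposition. On the constant functions in $\tilde\pi_1\otimes u$ the dilation acts as $u$. So under (iv) the second summand is absent, and (iii) follows.
\end{proof}

\begin{corollary}\label{corsing}
A normal representation whose spectral measure $E$ is singular with respect to $\lambda$ has an orthonormal wavelet. In particular, its dilation has countable Lebesgue spectrum.
\end{corollary}

\section{Scaling vectors and finitely generated wavelets}\label{finite}

\begin{definition}
A wavelet representation is \emph{of finite type} if it is normal, $U$ has no eigenvectors, and
$$\tilde\pi\cong\tilde\pi_t\oplus\tilde\pi_m,$$
where $\tilde\pi_t$ is transient and $m$ is a unitary $n\times n$ filter as in Example \ref{exunit}. Either summand may be absent, and we put $n=0$ if the second one is. We write $\kappa_t$ for the multiplicity function of $\tilde\pi_t$.
\end{definition}

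By ergodicity, $\lambda$-almost every path visits a given set of positive measure infinitely often as $j\to+\infty$. So this decomposition is the Lebesgue decomposition of $E$ with respect to $\lambda$, and it is unique.

\begin{theorem}\label{thB}
For a wavelet representation the following are equivalent:
\begin{enumerate}
\item there is a frame wavelet of finite energy;
\item the representation is normal and has a core with integrable dimension function;
\item the representation is of finite type.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thC}
Let $\tilde\pi$ be a wavelet representation, and let $L,s\geq1$ be integers.

{\rm(a)} There is an orthonormal wavelet with $L$ generators if and only if $\tilde\pi$ is of finite type and some integrable function $D:\T^d\to\{0,1,2,\dots\}$ satisfies the following:
\begin{enumerate}
\item {\bf [Consistency]} $\sum_{rw=z}D(w)\leq D(z)+L-(N-1)n$ for a.e.\ $z$;
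\item {\bf [Capacity]} $\liminf_{j\to+\infty}D(z_j)\geq\kappa_t(x)$ for almost every path $x$ of $\tilde\pi_t$.
\end{enumerate}

{\rm(b)} There is an MRA with $s$ scaling vectors if and only if $\tilde\pi$ is of finite type and $n+\operatorname{ess\,sup}\kappa_t\leq s$. Here the supremum is $0$ if $\tilde\pi_t$ is absent.

{\rm(c)} If there is a frame wavelet with finitely many generators, then there is an orthonormal wavelet with finitely many generators.
\end{theorem}

We first study a frame wavelet $\Psi$ of finite energy $c$, with frame bounds $a$ and $b$. The representation is normal by Theorem \ref{thA}. As before, $u_{jl}=U^j\psi_l$. Put
$$Q_j=\sum_{k,l}(U^jT_k\psi_l)\otimes(U^jT_k\psi_l),\qquad B=\sum_{j\leq0}Q_j .$$
Then $a\leq\sum_jQ_j\leq b$. The operators $Q_0$ and $B$ are decomposable, and $Q_0(z)=\sum_l\psi_l(z)\otimes\psi_l(z)$. The operators $U^{-j}BU^j=\sum_{i\leq-j}Q_i$ decrease strongly to $0$. Define
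$$K(z)=\sum_{j\geq1}\sum_lN^{-j}\,u_{jl}(z)\otimes u_{jl}(z).$$
By \eqref{eqM},
\begin{equation}\label{eqK}
\int\Tr K\,d\mu=\frac{c}{N-1},\qquad\sum_{rw=z}\Tr K(w)=\Tr K(z)+\sum_l\|\psi_l(z)\|^2 .
\end{equation}
The sum $B+K$ is the frame operator of the quasi-affine system.

\begin{proposition}\label{propqa}
We have $a\leq B(z)+K(z)\leq b$ for a.e.\ $z$.
\end{proposition}

\begin{proof}
For a decomposable $Y$ let $\Phi(Y)(z)=N^{-1}M(z)Y(rz)M(z)^*$. By \eqref{eqM}, we have $(U^{-1}f)(z)=N^{-1}\sum_{rw=z}M(w)^*f(w)$. The orthogonality of characters then gives
$$\Phi^j(Y)=N^{-j}\sum_{k\in\Z^d/A^j\Z^d}T_kU^jYU^{-j}T_{-k}.$$
So $\Phi$ is positive and $\Phi(I)=I$. Since $UBU^{-1}=B+UQ_0U^{-1}$, we have
$$\Phi^J(B)=B+\sum_{j=1}^J\Phi^j(Q_0).$$
This sequence increases to $\Xi:=B+K$. It follows that $\Xi\leq b$ and $\Phi(\Xi)=\Xi$.

Let $\Theta$ be given by Theorem \ref{thflat}, and let $g$ be in its range. By \eqref{eqcorr}, for $j\geq1$ and all $k$,
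$$\ip{Q_jT_kg}{T_kg}\leq\sum_l\|h_{g,u_{jl}}\|_2^2 .$$
The right side is summable in $j$. Average the lower frame inequality for $T_{-k}g$ over representatives $k$ of $\Z^d/A^J\Z^d$, and let $J\to\infty$. We obtain $\ip{\Xi g}{g}\geq a\|g\|^2$. By continuity this holds for all $g\perp\ker\Theta$.

Let $P$ be the projection onto $\ker\Theta$. For $0<\varepsilon<a$, the Cauchy--Schwarz inequality now gives
$$\Xi\geq(a-\varepsilon)I-(a+b^2/\varepsilon)P .$$
Since $\ker\Theta$ is flat, $\Phi^j(P)\leq N^{-j}I$. Apply $\Phi^j$ to the last inequality. Let $j\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{proppath}
Let $f\in H$, and let $v_j(z)$ be the unit vector in the direction of $(U^jf)(z)$. Then
\begin{equation}\label{eqpath}
\liminf_{j\to+\infty}\ip{K(z_j)v_j(z_j)}{v_j(z_j)}\geq a\quad\text{for $E_f$-almost every path.}
\end{equation}
Moreover, $\liminf_{j\to+\infty}\Tr K(z_j)\geq a\kappa(x)$ for almost every path $x$.
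\end{proposition}

\begin{proof}
Put $\theta_j=\ip{B(z_j)v_j(z_j)}{v_j(z_j)}$ and $B_j=U^{-j}BU^j$. For bounded $\chi\geq0$ let $Y=U^{-j}\pi(\chi)U^j$. Then
$$\int\chi(z_j)\theta_j\,dE_f=\ip{YB_jf}{f},\qquad\int\chi(z_j)\theta_{j+1}\,dE_f=\ip{YB_{j+1}f}{f}.$$
The positive operator $Y$ commutes with $B_j$ and $B_{j+1}$, and $B_{j+1}\leq B_j$. So $(\theta_j)$ is a nonnegative supermartingale for the increasing $\sigma$-algebras generated by $z_j$. Its expectation tends to $0$, so $\theta_j\to0$ a.e. Now \eqref{eqpath} follows from Proposition \ref{propqa}.

Suppose that $E\{\kappa\geq p\}\neq0$. Choose $f_1,\dots,f_p$ with orthogonal $E$-cyclic subspaces and with the same spectral measure, equivalent to the restriction of $E$ to $\{\kappa\geq p\}$. For each $j$, the vectors $(U^jf_i)(z)$ are orthogonal for a.e.\ $z$. Adding the inequalities \eqref{eqpath} for $f_1,\dots,f_p$ gives the second claim.
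\end{proof}

The constructions will start from the next proposition.

\begin{proposition}\label{proptrans}
Let $\tilde\pi$ be transient. Let $D:\T^d\to\{0,1,2,\dots\}$ be measurable, with $\liminf_{j\to+\infty}D(z_j)\geq\kappa(x)$ for almost every path. Then there is an exhaustive refinable subspace $V$ with $\dim V(z)\leq D(z)$ a.e.
\end{proposition}

\begin{proof}
Let $C$ be as in the definition of transience. By normality and ergodicity, almost every path has $z_j\in C$ for some $j<0$. So it has a last index $\ell(x)\in\Z$ with $z_\ell\in C$. With $H_0=E\{\ell=0\}H$ we have $U^pH_0=E\{\ell=-p\}H$, and therefore $H=\bigoplus_pU^pH_0$.

By multiplicity theory, $H_0=\bigoplus_{i\geq1}\mathcal Z_i$, where $\mathcal Z_i$ is $E$-cyclic and carried by $\{\kappa\geq i\}$. The spaces $H_i=\bigoplus_pU^p\mathcal Z_i$ are subrepresentations of multiplicity one, or zero, and their sum is $H$.

Fix $i$, and put $C_i=C\cup\{D<i\}$. Almost every path of $H_i$ has a last index $\ell_i$ in $C_i$. Let $f$ be an $E$-cyclic vector for $E\{\ell_i=0\}H_i$, and let $V_i$ be the closed span of the vectors $\pi(\chi)U^pf$ with $p\geq1$. This space is refinable.

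The vector $U^pf$ is carried by the paths with $\ell_i=-p$. So for $p\geq1$, the fiber $(U^pf)(z)$ vanishes unless $p$ is the first time $j\geq0$ with $r^jz\in C_i$. Hence $\dim V_i(z)\leq1$, and $V_i(z)=\{0\}$ for $z\in C_i$.

For every $p\in\Z$ and all large $j$, the space $U^{-j}V_i$ contains the vectors $U^{-j}\pi(\chi)U^j\,U^pf$. So the closure of $\bigcup_jU^{-j}V_i$ contains the $E$-cyclic subspace of every $U^pf$, and it equals $H_i$.

The space $V=\bigoplus_iV_i$ is exhaustive, and $\dim V\leq\sum_i1_{\{D\geq i\}}=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(i)$\Rightarrow$(iii). By Theorem \ref{thA}, the representation is normal and $U$ has no eigenvectors.

Let $\cC$ be any flat subspace. Then $\dim\cC(w)\geq\dim\cC(rw)$, so $\dim\cC$ is a constant $n\le\infty$ by ergodicity. Take $f_1,\dots,f_p\in\cC$ with orthonormal fibers. The vectors $U^jf_i$ also have orthonormal fibers. By Proposition \ref{propqa} and \eqref{eqK},
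$$ap\leq\sum_{i=1}^p\ip{U^{-j}BU^jf_i}{f_i}+\frac{c}{N-1}.$$
Letting $j\to\infty$, we obtain
\begin{equation}\label{eqnyq}
(N-1)n\leq c/a .
\end{equation}
So we may choose $\cC$ with the largest possible $n$. Take $p=n$ above. The sum on the right then equals $\int\Tr(B(z)P_{\cC(z)})\,d\mu$ for every $j$, so it vanishes. Hence $B(z)=0$ on $\cC(z)$, and
\begin{equation}\label{eqKC}
\Tr\big(P_{\cC(z)}K(z)\big)\geq an\quad\text{a.e.}
\end{equation}

In a measurable orthonormal basis of the fibers of $\cC$, the maps $M(w):\cC(rw)\to\cC(w)$ form a unitary $n\times n$ filter $m$. This identifies $\cC$ with the functions of $z_0$ in Example \ref{exunit}, compatibly with $T$ and $U$. The identification extends to each $U^{-j}\cC$. So $\cC$ generates a copy of $\tilde\pi_m$.

Let $H_t$ be the orthogonal complement of this copy. By the maximality of $n$, it contains no nonzero flat subspace. The projection of $\Psi$ is a frame wavelet for $H_t$, with the same bounds. To prove transience we may therefore assume that $H=H_t$. Then the operator $\Theta(z)$ of Theorem \ref{thflat} is injective a.e.

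Choose measurable fields $e_i(z)$ of norm at most $1$ that are total in $H(z)$, and put
$$Y(z)=\sum_{i\geq1}2^{-i}\,\Theta(z)e_i(z)\otimes\Theta(z)e_i(z).$$
Then $Y(z)$ is injective, and
\begin{equation}\label{eqY}
\sum_{j\geq1}\sum_l\ip{Y(z)u_{jl}(z)}{u_{jl}(z)}\leq1 .
\end{equation}
For a.e.\ $z$ there is $\Lambda>0$ with $K(z)\leq a/4+\Lambda Y(z)$. Indeed, otherwise there would be unit vectors $y_i$ with $\ip{Y(z)y_i}{y_i}\to0$ and $\ip{K(z)y_i}{y_i}\geq a/4$. These would tend weakly to $0$, contradicting the compactness of $K(z)$. Fix $\Lambda$ so that the set
$$C=\{z\,|\,K(z)\leq a/4+\Lambda Y(z)\}$$
has positive measure.

Apply Proposition \ref{proppath} to $f=\psi_l$. By \eqref{eqY}, the $E_f$-integral of $\sum_{j\ge1}\ip{Y(z_j)v_j(z_j)}{v_j(z_j)}$ is at most $1$. So the terms of this series tend to $0$ for $E_f$-almost every path. On the other hand, if $j$ is large and $z_j\in C$, then \eqref{eqpath} shows that the $j$-th term is at least $a/(4\Lambda)$. Thus $E_f$-almost every path visits $C$ finitely often. The set of such paths is $\sigma$-invariant. Its spectral projection commutes with $U$ and $T$ and fixes every $\psi_l$, so it is the identity.

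(iii)$\Rightarrow$(ii). Let $\tau(z)$ be the first $j\geq0$ with $r^jz\in C$. It is finite a.e., and $\tau(z_j)\to\infty$ along almost every path of $\tilde\pi_t$. Choose an integer valued function $\omega\geq0$ that tends to infinity so slowly that $D=\omega\circ\tau$ is integrable. Apply Proposition \ref{proptrans} to $\tilde\pi_t$ and $D$, and add the functions of $z_0$ in $\tilde\pi_m$. The resulting subspace is refinable and exhaustive, and its dimension function is integrable. It is pure by Lemma \ref{lempure}.

(ii)$\Rightarrow$(i). By \eqref{eqdim}, $W=U^{-1}V\ominus V$ has integrable dimension function. Let $(\psi_l(z))_l$ be a measurable orthonormal basis of $W(z)$, completed by zeros. Then $\Psi$ is a frame wavelet with bounds $1$, and its energy is $\int\dim W\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
\emph{Necessity in} (a) \emph{and} (b). Let $\Psi$ be an orthonormal wavelet with $L$ generators. The representation is of finite type by Theorem \ref{thB}. By Proposition \ref{propqa}, $K=I-B$. So $K$ is the projection onto the closed span $V$ of the $U^jT_k\psi_l$ with $j\geq1$, and $\Tr K=\dim V$.

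Let $K_t$ be the compression of $K$ to $H_t$. This is the operator $K$ of the projected frame. By \eqref{eqKC}, the integer valued function $D=\dim V-n$ satisfies $D\geq\Tr K_t$. Consistency follows from \eqref{eqK}, and capacity follows from Proposition \ref{proppath}.

If $V$ is the core of an MRA with $s$ scaling vectors, then the representation is normal, and $U^{-1}V\ominus V$ has constant dimension $(N-1)s$. So $V$ comes from an orthonormal wavelet as above. Now $D=s-n$ is nonnegative, and capacity gives the condition in (b).

\emph{Sufficiency.} For a refinable $V$ with integrable dimension function, put $W=U^{-1}V\ominus V$ and
$$\delta(z)=\dim W(z)=\sum_{rw=z}\dim V(w)-\dim V(z).$$
Then $\int\delta\,d\mu=(N-1)\int\dim V\,d\mu$, which is positive when $V\neq\{0\}$.

If $\delta\geq1$ on a set $Z$, we may \emph{enlarge $V$ over $Z$} by adding to $V(z)$, for $z\in Z$, a measurably chosen line in $W(z)$. The new space lies between $V$ and $U^{-1}V$, so it is refinable.

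Each family of refinable spaces considered below has a maximal element. Indeed, the integrals of the dimension functions are bounded, so every chain has a countable cofinal subset, and the defining inequalities pass to increasing limits. Each space considered below contains an exhaustive one, so it is a core by Lemma \ref{lempure}.

For (b), apply Proposition \ref{proptrans} to $\tilde\pi_t$ with $D=s-n$, and add the functions of $z_0$ in $\tilde\pi_m$. This gives an exhaustive refinable space of dimension at most $s$. Let $V$ be a maximal refinable space that contains it and has dimension at most $s$. Then $\delta=0$ on $Z=\{\dim V<s\}$, since otherwise $V$ could be enlarged. It follows that $r^{-1}Z\subset Z$, so $\mu(Z)$ is $0$ or $1$. The second case would give $\int\delta\,d\mu=0$. Hence $\dim V=s$ a.e., and $V$ is the core of an MRA with $s$ scaling vectors.

For (a), put $D'=D+n$, so that $\sum_{rw=z}D'(w)\leq D'(z)+L$. As before, there is an exhaustive refinable space of dimension at most $D'$. Let $V$ be a maximal one. At the points where $\delta(z)>L$, we have
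$$\dim V(z)<\sum_{rw=z}D'(w)-L\leq D'(z),$$
and $V$ could be enlarged there. Hence $\delta\leq L$ a.e.

Now replace $V$ by a maximal element among the refinable spaces that contain it, have integrable dimension function, and satisfy $\delta\leq L$. Suppose that $\{\delta<L\}$ has positive measure. Follow the forward orbit of a point of $\{\delta\geq1\}$ until it first enters $\{\delta<L\}$ at a positive time. The preceding point of the orbit lies in
$$Z=\{\delta\geq1\}\cap r^{-1}\{\delta<L\}.$$
By ergodicity, $\mu(Z)>0$. Shrink $Z$ so that $r$ is injective on it. Enlarging $V$ over $Z$ changes $\delta$ to $\delta-1_Z+1_{rZ}\leq L$, which contradicts maximality. So $\delta=L$ a.e. A measurable orthonormal basis of $W(z)$ is an orthonormal wavelet with $L$ generators.

\emph{Proof of} (c). Let $\Psi$ be a frame wavelet with $L$ generators. The representation is of finite type by Theorem \ref{thB}. Put $D=\lfloor2a^{-1}\Tr K_t\rfloor$. This function satisfies the capacity condition by Proposition \ref{proppath}. Since $Q_0\leq b$, we have $\|\psi_l(z)\|^2\leq b$. So \eqref{eqK}, applied to the projected frame, gives
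$$\sum_{rw=z}D(w)<D(z)+1+2bL/a .$$
By (a), there is an orthonormal wavelet with $(N-1)n+\lceil2bL/a\rceil$ generators.
\end{proof}

\begin{remark}
The proof shows that the core of an orthonormal wavelet with $L$ generators always satisfies $\int\dim V\,d\mu=L/(N-1)$. So the finiteness of the multiplicity function, which is a standing hypothesis in \cite{BFMP2}, is automatic for finitely generated orthonormal wavelets in every representation.
\end{remark}

\section{Examples}\label{exam}

\begin{example}
Consider a finite or countable direct sum of cyclic amplifications, as in Example \ref{excyc}, with arbitrary phases. Choose neighborhoods of all the cycles, of total measure less than $1$. Almost every path eventually stays in their union, so the sum is transient. On the paths that converge to a given cycle, $\kappa$ is the number of times this cycle is used. By Theorem \ref{thC}(b), \emph{there is an MRA with $s$ scaling vectors if and only if no cycle is used more than $s$ times}.

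For $s=1$ and the trivial cycle used twice, this is the obstruction of \cite{HL}. For $s=1$, $N=2$, trivial phases and finitely many distinct cycles, it gives the existence statement of \cite[Example 5.2]{BDP}. One may also use all the cycles at once, and multiplex infinitely many signals with a single scaling vector.
\end{example}

\begin{example}
On $L^2(\R^d)$ let $T_kf=f(\cdot-k)$ and $Uf=N^{-1/2}f(A^{-1}\cdot)$. The frequency $\xi$ corresponds to the path with $z_j=(A^t)^{-j}\xi$ modulo $\Z^d$, up to a sign convention.

Our assumption on $A$ says that its characteristic polynomial has no nonconstant monic integer factor with constant term $\pm1$. So it holds for $A^t$ too. Hence the path determines $\xi$, and $\kappa=1$.

When $\xi$ runs through a unit cube, $z_j$ runs through a set of measure at most $N^{-j}$. Cover $\R^d$ by countably many cubes. For the $i$-th cube, take the union of these sets over $j\geq i+3$. The total measure is less than $1$, so the representation is transient.

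Thus $L^2(\R^d)$ has an MRA with one scaling function, even if $A$ is not expansive. An instance is $A=\left(\begin{smallmatrix}4&1\\2&1\end{smallmatrix}\right)$, which has the eigenvalue $(5-\sqrt{17})/2<1$.
\end{example}

The last two examples show that the classes of representations described in Theorems \ref{thA}, \ref{thB} and \ref{thC}(c) are different.

\begin{example}
Let $d=1$ and $A=2$. Identify $S$ with $\{0,1\}^\Z$ by binary expansion, so that $z_0$ is given by the digits of nonnegative index. Hamachi \cite{Ha} constructed a product measure $\nu$, with uniform factors at these indices, for which the shift is nonsingular, conservative and ergodic, and has no equivalent $\sigma$-finite invariant measure.

On $L^2(S,\nu)$, let $T$ be multiplication by $z_0$. Let $U$ be the Koopman unitary of $\sigma$, multiplied by any measurable function of modulus one. This representation is normal, and it is irreducible by ergodicity. The measures $\nu$ and $\lambda$ are ergodic and inequivalent, hence mutually singular. By Corollary \ref{corsing}, there is an orthonormal wavelet.

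The representation is not transient, since otherwise the set $\{\ell=0\}$ from the proof of Proposition \ref{proptrans} would be a wandering set of positive measure. By Theorem \ref{thB}, there is no frame wavelet of finite energy. In particular this wavelet basis does not come from any finite matrix filter.
\end{example}

\begin{example}
Let $d=1$ and $A=3$, and let $I=\{e^{2\pi i\theta}\,|\,0\leq\theta<2/3\}$. Let $\nu$ be the law of the following random path: $z_0$ is uniform, and for $j\geq0$ a fair coin selects $z_{j+1}$ from the two preimages of $z_j$ in $I$. Take the Koopman representation on $L^2(S,\sum_p2^{-|p|}\sigma^p_*\nu)$, and form the direct sum of infinitely many copies. The sum is transient, with $C=\T\setminus I$. So it has a frame wavelet of finite energy.

Suppose that $D$ satisfies the conditions of Theorem \ref{thC}(a) for some $L$. Then $D(z_j)\to\infty$ $\nu$-almost surely. By L\'evy's zero-one law, almost surely and for all large $j$, both possible values of $z_{j+1}$ have $D>L$. Consistency then gives $D(z_{j+1})<D(z_j)$ for all large $j$, which is impossible. Hence there is no frame wavelet with finitely many generators.
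\end{example}

\end{document}
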